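\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=0.3\baselineskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
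\DeclareMathOperator{\im}{Im}

\title[Acceleration Strata via Small Imaginary Shifts]
{Positive-Measure Acceleration Strata via Small Imaginary Shifts and an
Upper-Edge Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(N\ge2\), let \(\lambda>1\), and let \(\alpha\) be Diophantine, or
more generally satisfy \(\beta(\alpha)=0\). We give a short proof of the
theorem of Liang--Wang--Xu and Li--Wang--Wang--Zhou that, for an open
prevalent set of analytic \(\delta\) and all small \(\eps>0\), the potential
\[
 2\lambda\cos(2\pi Nx)+\eps\delta(x)
\]
has a positive-measure set of spectral energies of each acceleration
\(1,\ldots,N\). The proof has no induction on scales. A Sard estimate,
derived from Ky Fan's maximum principle, shows that for most energies with
positive Lyapunov exponent the acceleration can be read at a small imaginary
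shift of the phase. At such shifts, a factorization at the upper spectral
edge identifies it with the winding number of an explicit scalar function.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The acceleration of a Schr\"odinger cocycle is the rate at which
its Lyapunov exponent begins to grow when the phase leaves the real axis.
This paper gives a short proof that a typical small perturbation of
\(2\lambda\cos(2\pi Nx)\) realizes each of the accelerations \(1,\ldots,N\)
on a spectral set of positive measure.

Let \(\T=\R/\Z\) and \(\|x\|_\T=\operatorname{dist}(x,\Z)\). For
\(\rho>0\), let \(X=C^\omega_\rho(\T,\R)\) be the real Banach space of
\(1\)-periodic functions that are holomorphic for \(|\im z|<\rho\),
continuous up to the boundary, and real on \(\R\). Its norm
\(\|\cdot\|_\rho\) is the supremum over the strip. For \(V\in X\),
irrational \(\alpha\), and \(|\im z|<\rho\), put
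\[
 (H_zu)_k=u_{k+1}+u_{k-1}+V(z+k\alpha)u_k,\qquad k\in\Z.
\]
For real \(z\), the spectrum \(\Sigma(V,\alpha)\) of \(H_z\) on
\(\ell^2(\Z)\) does not depend on \(z\). For \(E\in\R\), the transfer
matrices, Lyapunov exponent, and acceleration are
\[
\begin{gathered}
 A(z)=\begin{pmatrix}E-V(z)&-1\\1&0\end{pmatrix},\qquad
 A_m(z)=A(z+(m-1)\alpha)\cdots A(z),\\
 L(E,y;V)=\lim_{m\to\infty}\frac1m\int_\T\log\|A_m(x+iy)\|\,dx,\qquad
 \omega(E;V)=\frac1{2\pi}\partial_y^+L(E,0;V).
\end{gathered}
\]

\begin{definition}
A Borel set \(\mathcal P\subset X\) is \emph{prevalent} \cite{HSY} if some
compactly supported Borel probability measure on \(X\) gives full mass to
every translate of \(\mathcal P\).
\end{definition}

We assume throughout that \(\beta(\alpha)=0\). This means that for every
\(\sigma>0\) there is \(c_\sigma>0\) with
\begin{equation}\label{eq:freq}
 \|k\alpha\|_\T\ge c_\sigma e^{-\sigma|k|},\qquad k\in\Z\setminus\{0\}.
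\end{equation}
The condition holds for every Diophantine \(\alpha\), and it passes from
\(\alpha\) to \(N\alpha\). Write
\[
 V_0(x)=2\lambda\cos(2\pi Nx),\qquad V_{\eps,\delta}=V_0+\eps\delta,
 \qquad\delta\in X.
\]
The acceleration of \(V_0\) is \(N\) on its whole spectrum when
\(\lambda>1\). In \cite[Section~2.1.4]{Avila}, Avila asked whether the
intermediate values occupy sets of positive measure after a typical
perturbation.

\begin{theorem}\label{thm:main}
Let \(\rho>0\), \(N\ge2\), \(\lambda>1\), and \(\beta(\alpha)=0\). There is
an open prevalent set \(\mathcal P\subset X\) with the following property.
For each \(\delta\in\mathcal P\) there is \(\eps_0(\delta)>0\) such that
\[
 \operatorname{Leb}\{E\in\Sigma(V_{\eps,\delta},\alpha):
 \omega(E;V_{\eps,\delta})=s\}>0,
 \qquad 0<\eps<\eps_0(\delta),\quad s=1,\ldots,N.
\]
\end{theorem}

For Diophantine \(\alpha\), this is the main theorem of Liang--Wang--Xu
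\cite{LWX}. They follow the zeros of overlap coefficients of first-return
cocycles through an induction with parameter exclusion. Li--Wang--Wang--Zhou
\cite{LWWZ} proved it independently, also for Diophantine \(\alpha\). They
reduce the infinite-range Aubry dual to a \(2N\)-dimensional
Hermitian-symplectic cocycle, construct Bloch solutions, and apply the
quantitative global theory of \cite{GJYZ}. They also obtain results on
dispersion laws and collapsed gaps, which we do not address. Descriptions of
the acceleration by zeros and winding numbers of Dirichlet determinants are
due to Han--Schlag \cite{HS} and Wang--Wang--You--Zhou \cite{WWYZ}.

We take three ideas from \cite{LWX}: working at the upper spectral edge, the
ground-state representation by a positive dual state
\cite[Appendix~A.1]{LWX}, and the linear functionals that define
\(\mathcal P\) \cite[Section~5.4]{LWX}. The counting formula of
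Corollary~\ref{cor:count} appears, with a larger exceptional set, in
\cite[Theorem~1.4(i)]{LWWZ}. No result of either paper is used below. What we
add is the general criterion of Theorem~\ref{thm:criterion} and the direct
analysis in Section~\ref{sec:winding}. Together they replace the return
induction of \cite{LWX} and the dual dynamics of \cite{LWWZ}.

\subsection*{Proof strategy and organization}

The function \(L(E,\cdot)\) is affine near \(y\) unless
\(H_{x+iy}u=Eu\) has a nonzero bounded solution for some \(x\). When \(y\) is
small and the exponent is positive, such a solution makes the real number
\(E\) a nearly critical value of an eigenvalue of a short Dirichlet
restriction. Nearly critical values have small measure. Hence all heights
\(0<y\le h\) can be handled at once by discarding energies of measure
\(O(h^{1/3})\).

We take \(h\) to be a high power of \(\eps\). Near the upper edge, the
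eigenvalue equation is equivalent to a \(2\times2\) system that is an
\(O(\sqrt\eps)\) perturbation of multiplication by
\(2\sin\pi N(z+k\alpha)\). For this system we exclude bounded solutions when
\(h\le y\le\eta\sqrt\eps\), for a small constant \(\eta\). We then compute
the slope of \(L\) at \(y=\eta\sqrt\eps\) by a Neumann series and Rouch\'e's
theorem.

Section~\ref{sec:criterion} proves the criterion, and
Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a statement
about the heights \(y\ge h\). Section~\ref{sec:edge} derives the
\(2\times2\) system, and Section~\ref{sec:winding} analyzes it.

\subsection*{Notation and preliminary facts}

The letters \(c,C\) denote positive constants that may change from line to
line. Their dependence is stated in the sections where they occur. Inner
products are linear in the second variable, \(|\cdot|\) applied to a set is
outer Lebesgue measure, and a prime is a derivative in the phase. We omit
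\(V\) from the notation when it is fixed. For \(|y|<\rho\), put
\[
 \Sigma_y(V):=\{E\in\R:\ H_{x+iy}u=Eu
 \text{ for some }x\in\R\text{ and }0\ne u\in\ell^\infty(\Z)\}.
\]
Truncating a bounded solution shows that
\(\Sigma_0(V)\subset\Sigma(V,\alpha)\). Apart from textbook results, we use
the following four facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The function \(y\mapsto L(E,y)\) is even and convex \cite{Avila}, and
the limit defining it is an infimum by subadditivity. In particular,
\(L(E,y)\ge L(E,0)\).

\item If \(E\notin\Sigma_y\), then the cocycle \((\alpha,A(\cdot+iy))\) is
uniformly hyperbolic \cite[Theorem~1.2]{DFLY}. It remains so on nearby
lines, and its unstable and stable directions are holomorphic in \(z\)
\cite{Avila}.

\item The exponent \(L(E,0;V)\) is continuous in \((E,V)\in\R\times X\)
\cite{BJ,AJS}, and \(L(E,0;V_0)\ge\log\lambda\) for all \(E\)
\cite{Herman}.

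\item Let \(\lambda>1\) and \(\beta(\vartheta)=0\). Every solution of
\(u_{k+1}+u_{k-1}+2\lambda\cos(2\pi k\vartheta)u_k=Eu_k\) with
\(|u_k|\le u_0=1\) decays exponentially. This is
\cite[Theorem~5.1]{AJ}, in the form stated in \cite[Section~3]{JKr}, at the
phase \(0\), which has only finitely many resonances. See also
\cite{JKS,Liu}.
\end{enumerate}

By (F1) and (F3), \(\omega\) is an infimum of continuous functions of \(E\),
so its level sets are Borel.

In the situation of (F2), each invariant direction omits a point of the
projective line on a thin strip about \(\R+iy\). On that strip there is
therefore a holomorphic \(1\)-periodic map \(Q\) into \(\mathrm{SL}(2,\C)\),
with unstable first column and stable second column. It satisfies
\begin{equation}\label{eq:diag}
 Q(z+\alpha)^{-1}A(z)Q(z)=\diag(\Lambda(z),\Lambda(z)^{-1}),\qquad
 L(E,y)=\int_\T\log|\Lambda(x+iy)|\,dx,
\end{equation}
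and the second formula also holds at nearby heights. Since \(\Lambda\) has no
zeros,
\begin{equation}\label{eq:affine}
 E\notin\Sigma_y\quad\Longrightarrow\quad
 L(E,\cdot)\text{ is affine near }y.
\end{equation}
Taking \(y=0\) and using evenness gives
\begin{equation}\label{eq:spectral}
 \omega(E;V)\ne0\quad\Longrightarrow\quad E\in\Sigma(V,\alpha).
\end{equation}

\section{Small imaginary shifts and acceleration}
\label{sec:criterion}

\noindent This section concerns a general analytic potential. We first cut a
bounded solution down to a short interval. We then bound the measure of the
nearly critical eigenvalues of a Hermitian family. The two estimates combine
to give Theorem~\ref{thm:criterion}.

Fix \(R,\gamma>0\) and let \(\|V\|_\rho\le R\). Constants and smallness
thresholds in this section depend only on \((\alpha,\rho,R,\gamma)\).

\subsection{Truncation of bounded solutions}

The next lemma uses a device familiar from \cite{JL,JKra}: a transfer matrix
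is large on an interval of phases, and every orbit visits that interval soon.

\begin{lemma}\label{lem:truncate}
For every sufficiently small \(h>0\) there is an integer \(n\le h^{-1/12}\)
with the following property. If \(0<y\le\rho/4\), \(E\in\Sigma_y\), and
\(L(E,0)\ge\gamma\), then there are \(x\in\R\) and a unit vector \(v\)
supported in \([-n,n]\) such that
\[
 \|(H_{x+iy}-E)v\|\le h^2.
\]
\end{lemma}

\begin{proof}
Take a bounded solution \(u\) at \(z=x+iy\). After translating \(x\) by a
multiple of \(\alpha\) and rescaling, we have \(u_0=1\) and \(|u_k|\le2\) for
all \(k\). In particular, \(|E|\le R+4\). Put
\(m:=\lceil3\gamma^{-1}\log(1/h)\rceil\).

\smallskip\noindent\emph{Step (i): An interval of large transfer matrices.}
For \(|y'|<\rho\), let
\(\Phi_p(y'):=\max_{x'\in\R}\log\|A_p(x'+iy')\|\). This function is convex by
the three-lines theorem, and \(0\le\Phi_p\le C_0p\). It is therefore
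\(Cp\)-Lipschitz on \([-\rho/2,\rho/2]\). By (F1), \(\Phi_p(y)\ge\gamma p\).

Fix an integer \(r\ge1\) with \(2^r\gamma-C_0\ge r\gamma\). Then
\(\Phi_{2^rm}(y)-\Phi_m(y)\ge r\gamma m\), so some
\(p\in\{m,2m,\ldots,2^{r-1}m\}\) satisfies
\begin{equation}\label{eq:gain}
 \Phi_{2p}(y)-\Phi_p(y)\ge\gamma m.
\end{equation}
The Lipschitz bound and Cauchy's estimate on disks of radius \(1/m\) give
\(\|A_{2p}'\|\le Cme^{\Phi_{2p}(y)}\) on \(\R+iy\). Hence there is an arc
\(I\subset\T\) of length \(c/m\) such that
\begin{equation}\label{eq:large}
 \|A_{2p}(x'+iy)\|\ge\tfrac12e^{\Phi_{2p}(y)},\qquad x'\in I.
\end{equation}

Let \(n\) be the first continued-fraction denominator of \(\alpha\) exceeding
\(3/|I|\). Any \(n\) consecutive points of an orbit leave gaps of length at
most \(3/n\), so they meet \(I\). The preceding denominator \(q\) satisfies
\(q\le Cm\) and \(n\le\|q\alpha\|_\T^{-1}\). By \eqref{eq:freq},
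\(\log n=o(m)\), and thus \(n\le h^{-1/12}\) for small \(h\).

\smallskip\noindent\emph{Step (ii): Truncation.}
For \(S,T\in\mathrm{SL}(2,\C)\) and \(w\in\C^2\),
\begin{equation}\label{eq:two}
 \|TS\|\,\|w\|\le\|S\|\,\|Tw\|+\|T\|\,\|S^{-1}w\|.
\end{equation}
To see this, let \(w,w_\perp\) be orthonormal and write
\(TS=(Tw)(w^*S)+(Tw_\perp)(w_\perp^*S)\). For every \(\xi\in\C^2\) we have
\(|w_\perp^*S\xi|=|\det(w,S\xi)|=|\det(S^{-1}w,\xi)|\), which gives
\eqref{eq:two}.

Suppose that \(x+(j-p)\alpha\in I\). Apply \eqref{eq:two} with
\(S=A_p(z+(j-p)\alpha)\), \(T=A_p(z+j\alpha)\), and
\(w=(u_j,u_{j-1})^{\mathsf T}\). The entries of \(Tw\) and \(S^{-1}w\) are
values of \(u\), so \eqref{eq:gain} and \eqref{eq:large} yield
\[
 |u_j|+|u_{j-1}|\le Ce^{-\gamma m}\le Ch^3.
\]
There are such sites \(j_-\in[-n,-1]\) and \(j_+\in[1,n]\). The restriction
\(\tilde u\) of \(u\) to \([j_-,j_+-1]\) has norm at least one, and
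\(\|(H_z-E)\tilde u\|\le Ch^3\). Take \(v=\tilde u/\|\tilde u\|\).
\end{proof}

\subsection{A Sard estimate for eigenvalues}

Quantitative Sard theorems go back to Yomdin \cite{Yomdin}, and eigenvalues
of small slope are excluded in a similar spirit by Goldstein--Schlag
\cite{GS}. We need a version for approximate eigenvectors that assumes no
lower bound on the spacing of the eigenvalues.

Let \(H(x)\) be a smooth \(1\)-periodic family of Hermitian \(n\times n\)
matrices with simple eigenvalues and \(\|H''\|\le M\). For \(0<h\le1\), let
\(\mathcal C_h\) be the set of \(E\in\R\) for which some \(x\in\R\) and some
unit vector \(v\) satisfy
\begin{equation}\label{eq:critical}
 \|(H(x)-E)v\|\le h,\qquad|\langle v,H'(x)v\rangle|\le h.
\end{equation}

\begin{lemma}\label{lem:sard}
One has \(|\mathcal C_h|\le Cn^2\sqrt h\), where \(C\) depends only on \(M\).
\end{lemma}

\begin{proof}
Let \(E_1>\cdots>E_n\) be the eigenvalues, which are smooth in \(x\). Put
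\(S_0=0\) and \(S_j=E_1+\cdots+E_j\). By Ky Fan's principle \cite{Fan},
\[
 S_j(x)=\max\{\tr PH(x):P\text{ is an orthogonal projection of rank }j\}.
\]
At every point, \(S_j\) is thus touched from below by a function \(\tr PH\),
so \(S_j''\ge-Mn\). Since \(S_j''\) has mean zero,
\(\int_0^1|S_j''|\le2Mn\).

Divide \([0,1]\) into equal intervals \(I\) of length
\(\ell\in[\sqrt h/2,\sqrt h]\). Let \(3I\) be the concentric interval of
length \(3\ell\), and put \(o_j(I):=\int_{3I}|S_j''|\). Then
\begin{equation}\label{eq:osc}
 \sum_Io_j(I)\le6Mn.
\end{equation}

Suppose that \eqref{eq:critical} holds with \(x\in I\). Put \(\Pi=vv^*\) and
\(\widetilde H=E\Pi+(1-\Pi)H(x)(1-\Pi)\). Then \(\widetilde Hv=Ev\) and
\(\|\widetilde H-H(x)\|\le2h\). Complete \(v\) to an orthonormal eigenbasis
of \(\widetilde H\), ordered by decreasing eigenvalue. Let \(k\) be the
position of \(v\), and let \(P_j\) project onto the first \(j\) vectors.
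Weyl's inequality gives
\[
 |E-E_k(x)|\le2h,\qquad \tr P_jH(x)\ge S_j(x)-4nh.
\]
By Ky Fan's principle and Taylor's formula,
\[
 S_j(x\pm\ell)\ge\tr P_jH(x\pm\ell)
 \ge S_j(x)\pm\ell\tr P_jH'(x)-Cn\ell^2.
\]
By the mean value theorem, \(S_j'\) is at least \(\tr P_jH'(x)-Cn\ell\) at
one point of \(3I\), and at most \(\tr P_jH'(x)+Cn\ell\) at another. Hence
\[
 |S_j'-\tr P_jH'(x)|\le o_j(I)+Cn\ell\qquad\text{on }I.
\]
Use this for \(j=k\) and \(j=k-1\), and subtract. Since \(P_k-P_{k-1}=\Pi\),
the second inequality in \eqref{eq:critical} gives
\[
 |E_k'|\le o_k(I)+o_{k-1}(I)+Cn\ell\qquad\text{on }I.
\]
Consequently \(E\) lies within \(\ell(o_k(I)+o_{k-1}(I)+Cn\ell)\) of the
value of \(E_k\) at the midpoint of \(I\). Summing these lengths over \(k\)
and \(I\) with \eqref{eq:osc}, we obtain \(|\mathcal C_h|\le Cn^2\ell\).
\end{proof}

\subsection{The acceleration criterion}

For \(h>0\), define the exceptional set
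\[
 \mathcal K_h(V):=\{E\in\R:\ L(E,0)\ge\gamma
 \text{ and }E\in\Sigma_y\text{ for some }0<y\le h\}.
\]

\begin{theorem}\label{thm:criterion}
For all sufficiently small \(h>0\), the following hold.
\begin{enumerate}
\item One has \(|\mathcal K_h(V)|\le Ch^{1/3}\).
\item Let \(L(E,0)\ge\gamma\) and \(E\notin\mathcal K_h(V)\). If
\(h\le y_1<\rho\) and \(E\notin\Sigma_y\) for all \(y\in[h,y_1]\), then
\[
 \omega(E;V)=\frac1{2\pi}\partial_yL(E,y_1;V).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(L(E,0)\ge\gamma\) and \(E\in\Sigma_y\) with \(h/2\le y\le h\). Take
\(n,x,v\) from Lemma~\ref{lem:truncate}. Since
\(H_{x+iy}=H_x+iyH_x'+O(y^2)\), and \(H_x,H_x'\) are self-adjoint, we have
\(\|(H_x-E)v\|\le Ch\) and
\[
 y\,|\langle v,H_x'v\rangle|
 \le|\im\langle v,(H_{x+iy}-E)v\rangle|+Cy^2\le Ch^2.
\]
Thus \(E\in\mathcal C_{Ch}\) for the restriction of \(H_x\) to \([-n,n]\).
This restriction is a Jacobi matrix, so its eigenvalues are simple. By
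Lemma~\ref{lem:sard}, the set of all such \(E\) has measure at most
\(Cn^2\sqrt h\le Ch^{1/3}\). Summing over \(h,h/2,h/4,\ldots\) proves (i).

In (ii), \(E\notin\Sigma_y\) for all \(0<y\le y_1\). By \eqref{eq:affine} and
continuity in \(y\), the function \(L(E,\cdot)\) is affine on \([0,y_1]\).
\end{proof}

\section{Reduction of the main theorem}
\label{sec:reduction}

\noindent By Theorem~\ref{thm:criterion}, it suffices to understand the
heights above a fixed power of \(\eps\). Proposition~\ref{prop:edge} states
what we need there. Its proof occupies Sections~\ref{sec:edge}
and~\ref{sec:winding}.

Fix \(\rho,N,\lambda,\alpha\) as in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:edge}
There are \(E_+\in\R\) and continuous linear functionals
\(t_0,\ldots,t_{N-1}:X\to\R\) with the following properties.
\begin{enumerate}
\item For some \(w\in X\), the numbers \(t_0(w),\ldots,t_{N-1}(w)\) are
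distinct.
\item For all \(R,K\ge1\) there are \(\eta,\eps_1>0\) such that the following
holds. Let \(0<\eps<\eps_1\), let
\begin{equation}\label{eq:admissible}
 \|\delta\|_\rho\le R,\qquad|t|\le R,\qquad
 \min_{0\le a<N}|t-t_a(\delta)|\ge R^{-1},
\end{equation}
and put \(E=E_++\eps t\). Then \(E\notin\Sigma_y(V_{\eps,\delta})\) for
\(\eps^K\le y\le\eta\sqrt\eps\), and
\[
 \frac1{2\pi}\partial_yL(E,\eta\sqrt\eps;V_{\eps,\delta})
 =\#\{a:t_a(\delta)>t\}.
\]
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:count}
Let \(R,K\ge1\). There are \(C,\eps_2>0\) such that, for
\(\|\delta\|_\rho\le R\) and \(0<\eps<\eps_2\), the formula
\[
 \omega(E_++\eps t;V_{\eps,\delta})=\#\{a:t_a(\delta)>t\}
\]
holds for all \(t\) satisfying \eqref{eq:admissible}, except when
\(E_++\eps t\) lies in a set of measure at most \(C\eps^K\).
\end{corollary}

\begin{proof}
By (F3), \(L(E_++\eps t,0;V_{\eps,\delta})\ge\gamma:=\frac12\log\lambda\) for
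small \(\eps\), uniformly under \eqref{eq:admissible}. The norms
\(\|V_{\eps,\delta}\|_\rho\) are uniformly bounded. Use
Proposition~\ref{prop:edge} with \(3K\) in place of \(K\), and apply
Theorem~\ref{thm:criterion} with \(h=\eps^{3K}\) and \(y_1=\eta\sqrt\eps\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\mathcal P\) be the set of \(\delta\) for which the numbers
\(t_a(\delta)\) are distinct. It is open. By
Proposition~\ref{prop:edge}(i), every line \(\delta+\R w\) has only finitely
many points outside \(\mathcal P\). The uniform measure on the segment from
\(0\) to \(w\) therefore shows that \(\mathcal P\) is prevalent.

Fix \(\delta\in\mathcal P\). For each \(s=1,\ldots,N\), choose a
nondegenerate compact interval \(J_s\) that contains no \(t_a(\delta)\) and
lies below exactly \(s\) of them. For large \(R\), condition
\eqref{eq:admissible} holds on all these intervals.
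Corollary~\ref{cor:count} with \(K=2\) and \eqref{eq:spectral} give
\[
 \operatorname{Leb}\{E\in\Sigma(V_{\eps,\delta},\alpha):
 \omega(E;V_{\eps,\delta})=s\}\ge\eps|J_s|-C\eps^2.
\]
The right-hand side is positive for all \(s\) once \(\eps\) is small.
\end{proof}

\section{Upper-edge factorization for the almost Mathieu operator}
\label{sec:edge}

\noindent We construct a positive dual state and use it to factor the
unperturbed operator at its upper spectral edge. The factorization turns the
perturbed eigenvalue equation into a system with small off-diagonal part.

Identify \(\ell^2(\Z)\) with \(L^2(\T)\) by
\(u\mapsto\sum_ku_ke^{2\pi ik\theta}\). Call a matrix \emph{local} if its
entries are bounded by \(Ce^{-c|k-l|}\) for some \(c,C>0\). Multiplication by
a real-analytic function of \(\theta\) is local, and products of local
matrices are local. Local matrices act on both \(\ell^2\) and
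\(\ell^\infty\), and an identity between them holds on both spaces.

\subsection{The positive dual state}

The state in the next lemma is that of \cite[Theorem~A.1]{LWX}, where it is
obtained from reducibility. We use the fixed-point argument of
Perron--Frobenius theory instead.

\begin{lemma}\label{lem:state}
There are \(E_+\in\R\) and a real-analytic \(\psi:\T\to(0,\infty)\) with
\(\int_\T\psi^2=1\) such that
\begin{equation}\label{eq:state}
 \lambda\psi(\theta+N\alpha)+\lambda\psi(\theta-N\alpha)
 +2\cos(2\pi\theta)\psi(\theta)=E_+\psi(\theta).
\end{equation}
\end{lemma}

\begin{proof}
For a probability measure \(\mathfrak m\) on \(\T\), let
\[
 \mathcal L\mathfrak m:=\lambda\mathfrak m(\cdot+N\alpha)
 +\lambda\mathfrak m(\cdot-N\alpha)+(2+2\cos2\pi\theta)\mathfrak m.
\]
This is a positive measure of mass at least \(2\lambda\). The map
\(\mathfrak m\mapsto\mathcal L\mathfrak m/(\mathcal L\mathfrak m)(\T)\) is
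weak-\(*\) continuous, so it has a fixed point by the Schauder--Tychonoff
theorem. Write \(\mathcal L\mathfrak m=(E_++2)\mathfrak m\) for this point.
The Fourier coefficients \(u_k\) of \(\mathfrak m\) satisfy
\[
 u_{k+1}+u_{k-1}+2\lambda\cos(2\pi kN\alpha)u_k=E_+u_k,
 \qquad|u_k|\le u_0=1.
\]
By (F4), they decay exponentially. Hence \(\mathfrak m\) has a real-analytic
density \(\psi\ge0\), which solves \eqref{eq:state}. If \(\psi(\theta)=0\),
then \eqref{eq:state} forces \(\psi(\theta\pm N\alpha)=0\). In that case
\(\psi\) would vanish on a dense orbit, which is impossible. Thus
\(\psi>0\), and we normalize it in \(L^2\).
\end{proof}

With \(\hat\psi_k\) the Fourier coefficients of \(\psi\), define
\[
 \delta_\psi(z):=\sum_{k\in\Z}|\hat\psi_k|^2\,\delta(z+k\alpha),\qquad
 t_a(\delta):=\delta_\psi(a/N),\quad0\le a<N.
\]
Then \(\|\delta_\psi\|_\rho\le\|\delta\|_\rho\), so the \(t_a\) are
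continuous.

\begin{proof}[Proof of Proposition~\ref{prop:edge}\textup{(i)}]
Take \(w(x)=\cos(2\pi x+\frac\pi{2N})\). By Parseval's identity,
\[
 c_*:=\sum_k|\hat\psi_k|^2e^{2\pi ik\alpha}
 =\int_\T\psi(\theta+\alpha)\psi(\theta)\,d\theta>0.
\]
Hence \(t_a(w)=c_*\cos\bigl(2\pi(a+\frac14)/N\bigr)\). These numbers are
distinct, because \(a+a'+\frac12\) is never a multiple of \(N\).
\end{proof}

\subsection{The factorization}

Let \(\Psi\) and \(G\) be the operators of multiplication by
\(\psi(\theta)\) and by
\(\lambda\psi(\theta+N\alpha/2)\psi(\theta-N\alpha/2)\), respectively. Put
\(B:=G^{-1}\). The operators \(\Psi^{\pm1},G,B\) are local, positive, and
independent of \(z\). The diagonal entries of \(B\) all equal one number
\(b>0\). Set
\[
 d(z):=2\sin(\pi Nz),\qquad d_k:=d(z+k\alpha),\qquad D(z):=\diag(d_k).
\]
Write \(H_z^0\) for the operator with potential \(V_0\). The following
identity is the operator form, at complex phases, of the ground-state
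representation in \cite[Lemma~A.2]{LWX}.

\begin{lemma}\label{lem:factor}
For every \(z\), one has \(\Psi(E_+-H_z^0)\Psi=D(z)\,G\,D(z)\).
\end{lemma}

\begin{proof}
The matrix \(U=\diag(e^{\pi iN(z+k\alpha)})\) acts by
\(Ug(\theta)=e^{\pi iNz}g(\theta+N\alpha/2)\). We have
\(H_z^0=2\cos(2\pi\theta)+\lambda(U^2+U^{-2})\) and \(iD=U-U^{-1}\). Thus
\[
 DGD=UGU^{-1}+U^{-1}GU-UGU-U^{-1}GU^{-1}.
\]
The operator \(U^{\pm1}GU^{\mp1}\) is multiplication by
\(\lambda\psi(\theta)\psi(\theta\pm N\alpha)\). By \eqref{eq:state}, the
first two terms add up to \(\Psi(E_+-2\cos2\pi\theta)\Psi\). The same formula
gives \(U^{\pm1}GU^{\pm1}=\lambda\Psi U^{\pm2}\Psi\), which accounts for the
last two terms.
\end{proof}

In particular \(H_x^0\le E_+\) for real \(x\). Since \(E_+\) is an eigenvalue
of \(H^0_0\), it is the upper spectral edge.

\subsection{The associated system}

For the rest of the paper, fix \(R,K\ge1\) and assume
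\eqref{eq:admissible}. Put
\[
 V=V_{\eps,\delta},\qquad E=E_++\eps t,\qquad\mu=\sqrt\eps,\qquad
 t_a=t_a(\delta),
\]
and define \(\eta\) by
\begin{equation}\label{eq:eta}
 2\pi N\eta=\tfrac12\sqrt{b/R}.
\end{equation}
Constants now depend only on \((\rho,N,\lambda,\alpha,R,K)\), and \(\mu\) is
small in terms of these data.

With \(W(z):=\Psi\diag\bigl(t-\delta(z+k\alpha)\bigr)\Psi\),
Lemma~\ref{lem:factor} gives
\(\Psi(E-H_z)\Psi=DGD+\mu^2W\). On \(\C^2\)-valued sequences, define
\[
 \cM(z):=\begin{pmatrix}\mu W(z)&D(z)\\D(z)&-\mu B\end{pmatrix}.
\]
Direct multiplication shows that
\begin{equation}\label{eq:LDU}
 \cM=\begin{pmatrix}1&-\mu^{-1}DG\\0&1\end{pmatrix}
 \begin{pmatrix}\mu^{-1}\Psi(E-H_z)\Psi&0\\0&-\mu B\end{pmatrix}
 \begin{pmatrix}1&0\\-\mu^{-1}GD&1\end{pmatrix}.
\end{equation}
The family \(\cM\) is holomorphic, self-adjoint for real \(z\), and bounded
together with two derivatives for \(|\im z|\le\rho/2\). Its \(2\times2\)
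blocks satisfy \(\cM_{k+1,l+1}(z)=\cM_{kl}(z+\alpha)\).

Since \(W_{00}=t-\delta_\psi\), separating the diagonal blocks gives
\begin{equation}\label{eq:split}
\begin{gathered}
 \cM=\cM^0+\mu\cR,\qquad\cM^0=\diag\bigl(F(z+k\alpha)\bigr),\qquad
 F(z)=\begin{pmatrix}\mu(t-\delta_\psi(z))&d(z)\\d(z)&-\mu b\end{pmatrix},\\
 \cR_{kk}=0,\qquad\|\cR_{kl}\|\le Ce^{-2\nu|k-l|},
\end{gathered}
\end{equation}
with a constant \(\nu>0\) that we now fix.

We record three elementary properties of \(d\). Let \(z=x+iy\). The identity
\(|d(z)|^2=4\sin^2(\pi Nx)+4\sinh^2(\pi Ny)\) implies
\begin{equation}\label{eq:separation}
 |d_k|\ge2\pi N|y|,\qquad|d_k|+|d_l|\ge4\|(k-l)N\alpha\|_\T.
\end{equation}
Moreover, if \(d(z)=O(\mu)\), then \(z\equiv a/N+\mu\zeta\pmod1\) with
\(0\le a<N\) and \(\zeta=O(1)\). For bounded \(\zeta\),
\begin{equation}\label{eq:local}
 \mu^{-1}d(z)=\pm2\pi N\zeta+O(\mu^2),\qquad\delta_\psi(z)=t_a+O(\mu).
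\end{equation}

\section{Hyperbolicity and winding numbers at the upper edge}
\label{sec:winding}

\noindent We first show that there is no bounded solution at the heights
\(\eps^K\le y\le\eta\mu\). We then express the slope of \(L\) as a winding
number and evaluate it at \(y=\eta\mu\). This completes the proof of
Proposition~\ref{prop:edge}.

\subsection{Exclusion of bounded solutions}

The next proof is a virial argument, localized at one site.

\begin{lemma}\label{lem:nosolution}
If \(\mu\) is sufficiently small and \(\mu^{2K}\le y\le\eta\mu\), then
\(E\notin\Sigma_y\).
\end{lemma}

\begin{proof}
Suppose that \(H_zu=Eu\), where \(z=x+iy\) and \(u\ne0\) is bounded. Put
\(g=\Psi^{-1}u\). By \eqref{eq:LDU}, \(v=(g,\mu^{-1}GDg)\) is a nonzero
bounded solution of \(\cM(z)v=0\). After translating \(x\) by a multiple of
\(\alpha\) and rescaling, we have \(\|v_0\|=1\) and \(\|v_k\|\le2\) for all
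\(k\).

\smallskip\noindent\emph{Step (i): Concentration at the origin.}
By \eqref{eq:split}, the \(k\)-th row of the equation gives
\begin{equation}\label{eq:row}
 |d_k|\,\|v_k\|\le C\mu\sum_le^{-2\nu|k-l|}\|v_l\|.
\end{equation}
In particular, \(|d_0|\le C\mu\). Put
\(n:=\lceil(2K+1)\nu^{-1}\log(1/\mu)\rceil\), so that
\(e^{-\nu n}\le\mu y\). Since \(n=O(\log(1/\mu))\), \eqref{eq:freq} and
\eqref{eq:separation} give
\[
 |d_k|\ge4\|kN\alpha\|_\T-C\mu\ge\mu^{1/2},\qquad0<|k|\le2n.
\]
Let \(Z:=\{0\}\cup\{k:|k|>2n\}\) and
\(\chi_k:=e^{-\nu\operatorname{dist}(k,Z)}\). The number
\(\Gamma:=\sup_k\|v_k\|/\chi_k\) is finite. Since
\(\chi_l\le e^{\nu|k-l|}\chi_k\), inequality \eqref{eq:row} gives
\(\|v_k\|\le C\mu^{1/2}\Gamma\chi_k\) for \(k\notin Z\). Hence
\(\Gamma\le\max\{2,C\mu^{1/2}\Gamma\}\), and so \(\Gamma\le2\). It follows
that
\begin{equation}\label{eq:decay}
 \|v_k\|\le C\mu^{1/2}e^{-\nu|k|},\qquad0<|k|\le n.
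\end{equation}

The row \(k=0\) now reads \(F(z)v_0=O(\mu^{3/2})\). Write
\(v_0=(p,q)^{\mathsf T}\) and \(\xi=d_0/\mu=O(1)\), and let \(a\) be the
index in \eqref{eq:local}. Then
\begin{equation}\label{eq:reduced}
 (t-t_a)p+\xi q=O(\mu^{1/2}),\qquad\xi p-bq=O(\mu^{1/2}).
\end{equation}

\smallskip\noindent\emph{Step (ii): The imaginary part.}
Let \(\tilde v\) be the restriction of \(v\) to \([-n,n]\). By
\eqref{eq:decay}, it differs from its part at the origin by \(O(\mu^{1/2})\)
in \(\ell^2\). Since \(\cM(z)v=0\),
\[
 |\langle\tilde v,\cM(z)\tilde v\rangle|
 \le C\sum_{|k|\le n<|l|}e^{-\nu|k|}e^{-2\nu|k-l|}
 \le Ce^{-\nu n}\le C\mu y.
\]
On the other hand, \(\cM(x)\) and \(\cM'(x)\) are self-adjoint, so
\[
 \im\langle\tilde v,\cM(z)\tilde v\rangle
 =y\langle\tilde v,\cM'(x)\tilde v\rangle+O(y^2).
\]
Thus \(\langle\tilde v,\cM'(x)\tilde v\rangle=O(\mu)\), and therefore
\(\langle v_0,F'(x)v_0\rangle=O(\mu^{1/2})\). This last quantity equals
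\(2d'(x)\re(\bar pq)+O(\mu)\). Since \(d(x)=O(\mu)\), we have
\(|d'(x)|\ge\pi N\), and we conclude that
\begin{equation}\label{eq:virial}
 \re(\bar pq)=O(\mu^{1/2}).
\end{equation}

\smallskip\noindent\emph{Step (iii): The contradiction.}
The second relation in \eqref{eq:reduced} and \(\|v_0\|=1\) give
\(|p|\ge c\). Substituting \(q=\xi p/b+O(\mu^{1/2})\) in \eqref{eq:virial}
and in the first relation yields
\[
 \re\xi=O(\mu^{1/2}),\qquad\xi^2+b(t-t_a)=O(\mu^{1/2}).
\]
By \eqref{eq:local}, \(|\im\xi|\le2\pi N\eta+O(\mu^2)\). With
\eqref{eq:admissible} and \eqref{eq:eta}, we obtain
\[
 \frac bR\le b|t-t_a|=(\im\xi)^2+O(\mu^{1/2})\le\frac b{4R}+O(\mu^{1/2}).
\]
This is false for small \(\mu\).
\end{proof}

\subsection{Winding numbers of covariant families}

We use the standard winding number attached to the trace per unit length
(see \cite{PSB}), and verify the properties that we need. A norm-continuous
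family \(T(x)\), \(x\in\R\), of bounded operators on \(\ell^2(\Z,\C^r)\) is
\emph{covariant} if
\[
 T(x+2)=T(x),\qquad T_{k+1,l+1}(x)=T_{kl}(x+\alpha).
\]
The period two accommodates the sign of \(d\). Put
\(\Tr T:=\frac12\int_0^2\tr T_{00}(x)\,dx\). Then \(\Tr ST=\Tr TS\), as one
sees by translating \(x\) by \(k\alpha\) in the \(k\)-th term of the
absolutely convergent sum \(\sum_k\tr S_{0k}T_{k0}\). If \(T\) is \(C^1\),
then \(\Tr T'=0\). For a \(C^1\) covariant family of invertible operators,
define
\[
 \ind T:=\frac i{2\pi}\Tr(T^{-1}T').
\]

\begin{lemma}\label{lem:index}
The following hold for \(C^1\) covariant families.
\begin{enumerate}
\item If \(S\) and \(T\) are invertible, then
\(\ind ST=\ind S+\ind T=\ind(S\oplus T)\).
\item If \(T_\sigma=T+\sigma Y\) is invertible for \(0\le\sigma\le1\), then
\(\ind T_0=\ind T_1\).
\item If \(E\notin\Sigma_y\) and \(T(x)=E-H_{x+iy}\) is invertible for all
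\(x\), then \(\partial_yL(E,y)=2\pi\re\ind T\).
\end{enumerate}
\end{lemma}

\begin{proof}
Cyclicity of \(\Tr\) and the product rule give (i). They also give
\(\partial_\sigma\Tr(T_\sigma^{-1}T_\sigma')
=\Tr\bigl((T_\sigma^{-1}Y)'\bigr)=0\), which is (ii).

Assertion (iii) is a form of Avila's formula for the derivative of the
exponent at a uniformly hyperbolic cocycle \cite{Avila}; compare
\cite{WWYZ}. Let \(\Delta=\diag(\Lambda,\Lambda^{-1})\) be as in
\eqref{eq:diag}. Then \(\partial_yL=\re\int_\T i\Lambda'/\Lambda\,dx\), and
\[
 \Delta^{-1}\Delta'=Q^{-1}A^{-1}A'Q+Q^{-1}Q'
 -\Delta^{-1}\,(Q^{-1}Q')(z+\alpha)\,\Delta.
\]
The upper-left entries of the last two terms cancel after integration in
\(x\). Since
\(A^{-1}A'=\bigl(\begin{smallmatrix}0&0\\V'&0\end{smallmatrix}\bigr)\), we
get
\[
 \int_\T\frac{\Lambda'}\Lambda\,dx=-\int_\T V'Q_{11}Q_{12}\,dx.
\]
Let \(u^-\) and \(u^+\) be the solutions whose data at the sites \((0,-1)\)
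are the first and second columns of \(Q\). They decay exponentially at
\(-\infty\) and \(+\infty\), respectively. Since \(\det Q=1\), the sequence
equal to \(u_k^-u_0^+\) for \(k\le0\) and to \(u_0^-u_k^+\) for \(k\ge0\) is
the zeroth column of \(T^{-1}\). Thus \((T^{-1})_{00}=Q_{11}Q_{12}\), and the
last integral equals \(\Tr(T^{-1}T')\).
\end{proof}

\subsection{The slope at the largest height}

Put \(s:=\#\{a:t_a>t\}\) and
\[
 f(z):=-\det F(z)=d(z)^2+\mu^2b\,(t-\delta_\psi(z)).
\]
This function is \(1\)-periodic and real on \(\R\).

\begin{lemma}\label{lem:slope}
For sufficiently small \(\mu\), the following hold on the line
\(\im z=\eta\mu\).
\begin{enumerate}
\item One has \(\|F(z)^{-1}\|\le C|d(z)|^{-1}\) and \(\ind\cM^0=s\).
\item The operator \(\cM^0+\sigma\mu\cR\) is invertible for
\(0\le\sigma\le1\).
\end{enumerate}
\end{lemma}

\begin{proof}
We count the zeros of \(f\) in the strip \(|\im z|\le\eta\mu\), modulo \(1\).
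Since \(|f-d^2|\le2bR\mu^2\), there is a constant \(C_1\) such that
\(|f|\ge\frac12|d|^2>0\) in this strip outside the \(N\) rectangles
\[
 z=a/N+\mu\zeta,\qquad|\re\zeta|\le C_1,\quad|\im\zeta|\le\eta.
\]
On the \(a\)-th rectangle, \eqref{eq:local} gives
\[
 \mu^{-2}f(z)=(2\pi N\zeta)^2-b(t_a-t)+O(\mu).
\]
If \(t_a>t\), the quadratic polynomial has two real roots. They are smaller
than \(C_1/2\) in modulus, provided \(C_1\) is chosen large. If \(t_a<t\),
its roots are purely imaginary, with modulus at least \(2\eta\) by
\eqref{eq:admissible} and \eqref{eq:eta}. In both cases its modulus is at
least \(c\) on the boundary of the rectangle. By Rouch\'e's theorem, \(f\)
has exactly \(2s\) zeros in the strip.

The same estimates give \(|f|\ge c|d|^2\) on the line \(\im z=\eta\mu\).
There \(|d|\ge c\mu\) by \eqref{eq:separation}, so
\(\|F^{-1}\|=\|F\|/|f|\le C/|d|\). By real symmetry, the two boundary lines
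of the strip contribute equally to the argument principle. Hence
\[
 \ind\cM^0=\frac i{2\pi}\int_0^1\frac{f'}f(x+i\eta\mu)\,dx
 =\frac12\cdot2s=s.
\]
This proves (i).

For (ii), let \(\Theta:=\diag(|d_k|^{-1/2})\), which is bounded and
invertible. By (i), \(\|(\Theta\cM^0\Theta)^{-1}\|\le C\). For \(k\ne l\),
\eqref{eq:separation} and \eqref{eq:freq} give
\[
 |d_k||d_l|\ge c\mu\|(k-l)N\alpha\|_\T\ge c\mu e^{-2\nu|k-l|}.
\]
By \eqref{eq:split}, the blocks of \(\mu\Theta\cR\Theta\) are therefore
bounded by \(C\mu^{1/2}e^{-\nu|k-l|}\). Thus
\(\|\mu\Theta\cR\Theta\|\le C\mu^{1/2}\), and a Neumann series proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}\textup{(ii)}]
The first assertion is Lemma~\ref{lem:nosolution}. For the second, work on
the line \(\im z=\eta\mu\). By Lemma~\ref{lem:slope} and
Lemma~\ref{lem:index}(ii), \(\cM\) is invertible and
\(\ind\cM=\ind\cM^0=s\). By \eqref{eq:LDU}, \(E-H_z\) is invertible as well.

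The two triangular factors in \eqref{eq:LDU} are joined to the identity by
segments of invertible operators, so they have index zero. So do \(\Psi\) and
\(B\), which do not depend on \(z\). Lemma~\ref{lem:index}(i) now gives
\(\ind(E-H_z)=s\), and Lemma~\ref{lem:index}(iii) gives
\(\partial_yL(E,\eta\mu)=2\pi s\).
\end{proof}

\end{document}
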